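\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}^{*}}
\newcommand{\Hm}{\mathcal{H}^{*}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Convergence to initial data via Harnack's inequality]{Convergence to initial data on symmetric spaces via Harnack's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Symmetric spaces; heat equation; extension problem; Harnack inequality; maximal ergodic lemma; pointwise convergence}

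\begin{abstract}
Bruno and Papageorgiou determined the weights $v$ on a symmetric space of noncompact type such that the solutions of the heat equation, the fractional heat equation and the Caffarelli--Silvestre extension problem converge a.e.\ to every initial datum in $L^p(v)$. We give a short proof of their theorem, including the two-weight maximal inequalities. It rests on the Li--Yau Harnack inequality, and requires neither size estimates for the kernels nor vector-valued inequalities. It works unchanged on every complete manifold with Ricci curvature bounded below.
\end{abstract}

\maketitle

\section{Introduction}

For which weights $v$ does the solution of a Cauchy problem converge almost everywhere to its initial datum, whenever the datum lies in $L^p(v)$? Hartzstein, Torrea and Viviani~\cite{HTV} answered this for the Euclidean heat and Poisson equations, and Bruno and Papageorgiou~\cite{BP} for three equations on symmetric spaces of noncompact type. The purpose of this note is to simplify the proof of the latter result.

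Let $\X=G/K$ be such a space, of any rank, with Riemannian measure $\mu$. Let $\Delta$ be the non-negative Laplace--Beltrami operator, $\|\rho\|^2$ the bottom of its spectrum, and $\Ls=\Delta-\|\rho\|^2+\zeta^2$ with $\zeta\geq0$. For $\alpha\in(0,2)$ and $\sigma\in(0,1)$, the equations are
\begin{equation}\label{Cauchy}
\partial_tU+\Ls U=0,\qquad \partial_tU+\Ls^{\alpha/2}U=0,\qquad \Ls U-\tfrac{1-2\sigma}{t}\,\partial_tU-\partial_t^2U=0,
\end{equation}
each with $U(\,\cdot\,,0)=f$. In all three cases the solution is a convolution $U(\,\cdot\,,t)=f*\psi_t$ with a positive kernel. A \emph{weight} is a positive locally integrable function, and $L^p(v)=L^p(\X,v\dd\mu)$.

\begin{theorem}[{\cite[Theorem 1.1]{BP}}]\label{thm:intro}
Let $1\leq p<\infty$, let $v$ be a weight, and let $\psi_t$ be the kernel of one of the problems~\eqref{Cauchy}. Then $f*\psi_t\to f$ a.e.\ as $t\to0^+$ for every $f\in L^p(v)$ if and only if $\psi_{t_0}v^{-1/p}\in L^{p'}$ for some $t_0>0$.
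\end{theorem}

The complete statement \cite[Theorem 6.3]{BP} adds equivalent conditions on a local maximal operator, and applies to an axiomatic class of kernels $\mathcal P_\gamma$. All of it is contained in Theorem~\ref{thm:main} below.

The proof in~\cite{BP} starts from the sharp heat kernel bounds of~\cite{AJ,AO}, derives two-sided bounds for the other two kernels, and compares these case by case. It then establishes a vector-valued inequality for the local Hardy--Littlewood operator, so that the factorization method of Rubio de Francia can be applied as in~\cite{HTV}. Kernel bounds, vector-valued inequalities and factorization also underlie the later work of Cardoso~\cite{Ca} on the Heisenberg group, and that of Bhimani, Biswas and Dalai~\cite{BBD} on doubling spaces, where a Harnack-type comparison is one of the axioms.

We replace these ingredients by three short steps.
\begin{itemize}
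\item A shift $s\mapsto s+1$ in the subordination integral compares the subordinated kernels at any two points and times (Lemma~\ref{lem:shift}).
\item A telescoping sum shows that the local heat maximal operator is of weak type $(1,1)$, with heat kernels as weights (Proposition~\ref{prop:weak}).
\item One application of Marcinkiewicz's theorem gives the strong $L^p$ inequality, with an explicit second weight (formula~\eqref{W}).
\end{itemize}
For the problems~\eqref{Cauchy}, the only geometric input beyond the basic properties of the heat semigroup is the Li--Yau inequality. No covering lemma or spherical analysis is needed. As a result the proof extends to a large class of manifolds (Remark~\ref{rem:manifolds}), a possibility raised in the introduction of~\cite{BP}.

Several of the devices are borrowed. The telescoping sum is Garsia's proof~\cite{Ga} of Hopf's maximal ergodic lemma. Dominating a semigroup by its ergodic averages is classical; see~\cite{St} and, for a heat semigroup, \cite{Sa}. The interpolation is a variant of an argument of Carleson and Jones~\cite{CJ}. That argument was applied to convergence problems by Garrig\'os, Hartzstein, Signes and Viviani~\cite{GHSV}, who also read the condition on $v$ as an inclusion of $L^p(v)$ in a weighted $L^1$ space. Our contribution is to obtain the weighted $L^1$ estimate directly from Harnack's inequality.

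Sections~\ref{sec:setting} and~\ref{sec:Cauchy} fix the setting and describe the kernels, and Section~\ref{sec:max} contains the maximal inequality. In Section~\ref{sec:class} we verify three properties of the kernels, from which the main theorem is deduced in Section~\ref{sec:conv}. Section~\ref{sec:dist} transfers it to the distinguished Laplacian.

\section{Heat flow on symmetric spaces}\label{sec:setting}

Let $n$ be the dimension of $\X$, $d$ its distance, $o=eK$ and $|x|=d(x,o)$. We write $A\lesssim B$ for $A\leq CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. The constant may depend on $\X,\zeta,\alpha,\sigma$ and on the parameters shown as subscripts.

Let $H_t(x,y)$ be the kernel of $\e^{-t\Delta}$ and $h_t=H_t(o,\cdot\,)$. This kernel is smooth, positive and symmetric, and satisfies the semigroup identity. Moreover $\e^{-t\Delta}1=1$, and $\e^{-t\Delta}f\to f$ pointwise as $t\to0^+$ for $f\in C_c$; see~\cite[Chapter 5]{D} or~\cite{Gri}. The operator $\e^{-t\Ls}$ is a contraction of $L^2$, with kernel $H^\zeta_t=\e^{(\|\rho\|^2-\zeta^2)t}H_t$.

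Being homogeneous, $\X$ is complete and has Ricci curvature bounded below. Hence the Harnack inequality of Li and Yau holds (\cite{LY}; see \cite[Theorem 5.3.5]{D}, with the free parameter equal to $2$): there is $c\geq0$ such that
\begin{equation}\label{LY}
H_s(x,z)\leq\Big(\frac ts\Big)^n\exp\Big(\frac{d(x,y)^2}{2(t-s)}+c\,(t-s)\Big)H_t(y,z)
\end{equation}
for all $0<s<t$ and $x,y,z\in\X$. The same is true of $H^\zeta$, with another $c$. Taking $x=y$ and $C_0=5^n\e^{5c}$, we get
\begin{equation}\label{time}
H_s\leq C_0H_t\qquad\text{if } 0<s\leq t\leq 5\min(s,1).
\end{equation}

\section{The Cauchy problems and their kernels}\label{sec:Cauchy}

We write the solutions of~\eqref{Cauchy} as
\begin{equation}\label{Tt}
T_tf(x)=\int_\X\Psi_t(x,y)f(y)\dd\mu(y),\qquad\text{and put}\quad \psi_t=\Psi_t(o,\cdot\,).
\end{equation}
The kernels below are symmetric and $G$-invariant, so that $T_tf=f*\psi_t$.

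For the heat equation $\Psi_t=H^\zeta_t$. The other two kernels are \emph{subordinated}:
\begin{equation}\label{sub}
\Psi_t=\int_0^\infty H^\zeta_s\,\eta_t(s)\dd s,\qquad \eta_t(s)=t^{-\theta}\eta(t^{-\theta}s),
\end{equation}
where $\theta>0$ and $\eta$ is a positive continuous probability density on $(0,\infty)$ such that, for some $\beta>0$,
\begin{equation}\label{eta}
\eta(s)\lesssim s^n\quad(s\leq1),\qquad\qquad \eta(s)\asymp s^{-1-\beta}\quad(s\geq1).
\end{equation}
For the extension problem, $\theta=2$, $\beta=\sigma$ and $\eta(s)=4^{-\sigma}\Gamma(\sigma)^{-1}s^{-1-\sigma}\e^{-1/(4s)}$; see~\cite{ST,BGS}. For the fractional heat equation, $\theta=2/\alpha$, $\beta=\alpha/2$ and $\eta$ is the one-sided stable density, with Laplace transform $\e^{-z^\beta}$. It vanishes faster than any power at $0$ and has the stated tail; see e.g.~\cite[(8) and (9)]{GS}.

By continuity and positivity, each $\eta_t$ satisfies~\eqref{eta} too, with constants depending on $t$.

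\begin{lemma}\label{lem:shift}
Let $\Psi_t$ be as in~\eqref{sub} and $t,\tau>0$. Then $h_5\lesssim_\tau\psi_\tau$, and
\[
\Psi_t(x,z)\lesssim_{t,\tau}\e^{d(x,y)^2/2}\,\Psi_\tau(y,z),\qquad x,y,z\in\X.
\]
\end{lemma}

\begin{proof}
By~\eqref{LY}, $h_5\lesssim H^\zeta_s(o,\cdot\,)$ for $5\leq s\leq6$, which gives the first claim. By~\eqref{eta},
\[
(1+1/s)^n\,\eta_t(s)\lesssim_t(1+s)^{-1-\beta}\lesssim_\tau\eta_\tau(s+1),\qquad s>0.
\]
Hence~\eqref{LY}, applied at the times $s$ and $s+1$, yields
\[
H^\zeta_s(x,z)\,\eta_t(s)\lesssim_{t,\tau}\e^{d(x,y)^2/2}\,H^\zeta_{s+1}(y,z)\,\eta_\tau(s+1).
\]
Integrate over $s>0$.
\end{proof}

\section{The local heat maximal function}\label{sec:max}

Put $\Hm_Rf=\sup_{0<t<R}\e^{-t\Delta}|f|$.

\begin{proposition}\label{prop:weak}
If $0<R\leq1$, $\lambda>0$ and $f$ is measurable, then
\[
\lambda\int_{\{\Hm_Rf>\lambda\}}h_R\dd\mu\leq4C_0^3\int_\X|f|\,h_{5R}\dd\mu.
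\]
\end{proposition}

\begin{proof}
By monotone convergence we may assume that $f$ is non-negative and bounded. Fix an integer $N\geq1$, let $\varepsilon=R/N$ and $P=\e^{-\varepsilon\Delta}$, and set
\[
F_m=\sum_{0\leq k<m}(P^kf-\lambda),\qquad F=\max_{0\leq m\leq2N}F_m,\qquad E=\{F>0\}.
\]
Since $F_0=0$, we have $0\leq F\leq\sum_{k<2N}P^kf$.

We first estimate the size of $E$. For $1\leq m\leq2N$ we have $F_m=f-\lambda+PF_{m-1}$, so $F\leq f-\lambda+PF$ on $E$. Off $E$ we have $F=0\leq f+PF$. Therefore
\[
\lambda\one_E\leq f+PF-F
\]
everywhere. Applying $P^k$ and summing over $0\leq k<2N$, we obtain
\[
\lambda\sum_{k<2N}P^k\one_E\leq\sum_{k<2N}P^kf+P^{2N}F\leq\sum_{k<4N}P^kf.
\]
Now integrate against $h_R$. By symmetry and the semigroup identity,
\[
\lambda\sum_{k<2N}\int_Eh_{R+k\varepsilon}\dd\mu\leq\sum_{k<4N}\int_\X f\,h_{R+k\varepsilon}\dd\mu.
\]
All the times $R+k\varepsilon$ lie in $[R,5R]$, so~\eqref{time} gives
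\begin{equation}\label{sizeE}
\lambda\int_Eh_R\dd\mu\leq2C_0^2\int_\X f\,h_{5R}\dd\mu.
\end{equation}

Next let $\varepsilon\leq t<R$ and $m=\lceil t/\varepsilon\rceil\leq N$. If $m\leq k<2m$, then $t\leq k\varepsilon\leq3t$. Off $E$ we have $F_{2m}\leq0$, and so by~\eqref{time}
\[
\e^{-t\Delta}f\leq\frac{C_0}{m}\sum_{m\leq k<2m}P^kf\leq2C_0\lambda.
\]
Thus~\eqref{sizeE} holds with $E$ replaced by its subset $\{\sup_{R/N\leq t<R}\e^{-t\Delta}f>2C_0\lambda\}$. As $N\to\infty$ these sets increase to $\{\Hm_Rf>2C_0\lambda\}$, and the claim follows on rescaling $\lambda$.
\end{proof}

\section{Admissible kernels}\label{sec:class}

Let $(\Psi_t)_{t>0}$ be any family of positive measurable kernels on $\X\times\X$. Define $T_t$ and $\psi_t$ by~\eqref{Tt}, and put
\[
\T_Rf=\sup_{0<t<R}T_t|f|.
\]
This dominates the maximal function $\sup_{0<t<R}|T_tf|$ of~\cite{BP} and equals it for $f\geq0$, so the statements below are the same for both. For the kernels of Section~\ref{sec:Cauchy}, $\T_Rf$ is lower semicontinuous by Fatou's lemma. Should it fail to be measurable for some other family, we replace it by its a.e.\ least measurable majorant. The assertion $T_tf(x)\to f(x)$ always includes the absolute convergence of the integral for $t$ small enough, depending on $f$ and $x$.

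\begin{definition}\label{def:adm}
The family $(\Psi_t)$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] Each $\Psi_t(x,\cdot\,)$ is locally integrable, and $T_tf\to f$ pointwise as $t\to0^+$ for $f\in C_c^\infty$.
\item[(A2)] Given $x\in\X$ and $t>0$, one has $\psi_\tau\lesssim_{x,t,\tau}\Psi_t(x,\cdot\,)$ for all sufficiently small $\tau>0$.
\item[(A3)] Given $t_0>0$, there are $R>0$ and a weight $w$ such that $\T_R$ is bounded from $L^1(\psi_{t_0})$ to $L^{1,\infty}(w)$.
\end{itemize}
\end{definition}

\subsection{The kernels of the three problems}

\begin{proposition}\label{prop:three}
The kernels of the problems~\eqref{Cauchy} are admissible.
\end{proposition}

\begin{proof}
For the heat kernel, (A1) was recalled in Section~\ref{sec:setting}, and (A2) holds for $\tau<t$ by~\eqref{LY}. For (A3) take $R=\min(1,t_0/5)$ and $w=h_R$. Then $\T_Rf\lesssim\Hm_Rf$, and $h_{5R}\lesssim_{t_0}\psi_{t_0}$ by~\eqref{LY}, so Proposition~\ref{prop:weak} applies.

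Let now $\Psi_t$ be as in~\eqref{sub}. If $f\in C_c$ and $x\in\X$, then $s\mapsto\e^{-s\Ls}f(x)$ is bounded. This is clear for $s\leq1$, while for $s\geq1$
\[
|\e^{-s\Ls}f(x)|\leq\|H_1^\zeta(x,\cdot\,)\|_2\,\|\e^{-(s-1)\Ls}f\|_2\leq H_2^\zeta(x,x)^{1/2}\|f\|_2.
\]
Hence $T_tf(x)=\int_0^\infty\e^{-t^\theta s\Ls}f(x)\,\eta(s)\dd s$ is finite, and tends to $f(x)$ by dominated convergence. This proves (A1), and (A2) is contained in Lemma~\ref{lem:shift}.

For (A3), note that if $t\leq1\leq s$, then $\eta_t(s)\asymp t^{\theta\beta}s^{-1-\beta}\lesssim\eta(s)$. Splitting~\eqref{sub} at $s=1$ and using Lemma~\ref{lem:shift}, we find
\[
\T_1f(x)\lesssim\Hm_1f(x)+T_1|f|(x)\lesssim_{t_0}\Hm_1f(x)+\e^{|x|^2/2}\|f\|_{L^1(\psi_{t_0})}.
\]
Take $R=1$ and $w(x)=\e^{-|x|^2/2}h_1(x)$. The first term is controlled by Proposition~\ref{prop:weak}, because $w\leq h_1$ and $h_5\lesssim_{t_0}\psi_{t_0}$. The second has norm $\|f\|_{L^1(\psi_{t_0})}$ in $L^1(w)$.
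\end{proof}

\subsection{The classes $\mathcal P_\gamma$}

This subsection is not needed for the problems~\eqref{Cauchy}. It shows that we lose none of the generality of~\cite{BP}.

\begin{remark}\label{rem:glue}
Suppose that $\X$ is the union of measurable sets $E_j$, $j\geq1$, and that
\begin{equation}\label{local}
\lambda\,\mu\big(E_j\cap\{\T_Rf>\lambda\}\big)\leq C_j\|f\|_{L^1(\psi_{t_0})}
\end{equation}
for all $f$ and $\lambda>0$, where $C_j\geq1$. Then (A3) holds with $w=\sum_j2^{-j}C_j^{-1}\one_{E_j}$.
\end{remark}

Let $\varphi_\xi$, $\xi\in\mathfrak a$, be the spherical functions with real parameter, so that $|\varphi_\xi|\leq\varphi_0$ and $\varphi_\xi(o)=1$. Let $\mathcal M_r$ be the centred Hardy--Littlewood operator over balls of radius less than $r$, which is of weak type $(1,1)$ by Vitali's covering lemma. For a family $(\psi_t)$ in $\mathcal P_\gamma$ put $\Psi_t(g_1K,g_2K)=\psi_t(g_2^{-1}g_1)$. The axioms of \cite[Definition 5.1]{BP} include the following, for some $b>0$ and certain balls $B_R$, $R>0$, centred at $o$.
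\begin{itemize}
\item[(P1)] $\psi_t$ is positive, locally integrable and bi-$K$-invariant, and $\psi_t(g^{-1})=\psi_t(g)$.
\item[(P2)] $\psi_t\varphi_0\in L^1$, and $m_t(\xi)=\int\psi_t\,\varphi_{-\xi}\dd\mu$ is bounded in $(t,\xi)$ and tends to $1$ as $t\to0^+$.
\item[(P3)] $\psi_t$ is bounded away from $0$ on every ball, and for each $R$ there is $r$ with $\sup_{t<R}|f|*(\one_{B_R}\psi_t)\lesssim_R\mathcal M_rf$.
\item[(P4)] $\Psi_t(x,\cdot\,)\lesssim_{x,y,t}\Psi_{bt}(y,\cdot\,)$ for all $x,y\in\X$ and $t>0$.
\item[(P5)] If $t<R$, then $\psi_t\lesssim_{t,R}\psi_R$ on $\X$, and $\psi_t\lesssim_R\psi_R$ off $B_R$.
\end{itemize}

\begin{proposition}\label{prop:P}
A family satisfying {\rm(P1)--(P5)} is admissible.
\end{proposition}

\begin{proof}
Let $f\in C_c^\infty$, $x=gK$ and $\chi(y)=\int_Kf(gky)\dd k$. By spherical inversion \cite[Ch.~IV, \S7]{H}, the $K$-invariant test function $\chi$ equals $\int_{\mathfrak a}\varphi_{-\xi}\dd\nu(\xi)$ for a finite complex measure $\nu$. Then (P1) and (P2) give (A1):
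\[
T_tf(x)=\int_\X\chi\,\psi_t\dd\mu=\int_{\mathfrak a}m_t\dd\nu\longrightarrow\nu(\mathfrak a)=\chi(o)=f(x).
\]
If $\tau<t/b$, then $\psi_\tau\lesssim_{t,\tau}\psi_{t/b}\lesssim_{x,t}\Psi_t(x,\cdot\,)$ by (P5) and (P4), which is (A2).

Finally let $R=t_0/b$. The measurable function $\Theta(x)=\|\Psi_R(x,\cdot\,)/\psi_{t_0}\|_\infty$ is finite by (P4), and by (P3) and (P5)
\[
\T_Rf\lesssim_R\mathcal M_rf+T_R|f|\leq\mathcal M_rf+\Theta\,\|f\|_{L^1(\psi_{t_0})}.
\]
On $E_j=\{x:|x|+\Theta(x)\leq j\}$, the function $\mathcal M_rf$ depends only on the values of $f$ in the ball $B(o,j+r)$, where $\psi_{t_0}$ is bounded away from $0$. Since $\Theta$ is integrable on $E_j$, \eqref{local} follows.
\end{proof}

\section{Convergence to the initial data}\label{sec:conv}

By Propositions~\ref{prop:three} and~\ref{prop:P}, the next theorem applies to the problems~\eqref{Cauchy} and to all the classes $\mathcal P_\gamma$. Conditions (1)--(5) are those of \cite[Theorem 6.3]{BP}.

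\begin{theorem}\label{thm:main}
Let $(\Psi_t)$ be admissible, $1\leq p<\infty$, and let $v$ be a weight. The following are equivalent.
\begin{enumerate}
\item For some $R>0$ and some weight $u$, $\T_R$ is bounded from $L^p(v)$ to $L^p(u)$ if $p>1$, and from $L^1(v)$ to $L^{1,\infty}(u)$ if $p=1$.
\item For some $R>0$ and some weight $u$, $\T_R$ is bounded from $L^p(v)$ to $L^{p,\infty}(u)$.
\item For some $R>0$ and all $f\in L^p(v)$, $T_R|f|<\infty$ a.e.\ and $T_tf\to f$ a.e.\ as $t\to0^+$.
\item For some $R>0$ and all $f\in L^p(v)$, $\T_Rf<\infty$ a.e.
\item For some $t_0>0$, $\psi_{t_0}v^{-1/p}\in L^{p'}$.
\item For each $f\in L^p(v)$ there are $x\in\X$ and $t>0$ with $T_t|f|(x)<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly $(1)\Rightarrow(2)\Rightarrow(4)\Rightarrow(6)$ and $(3)\Rightarrow(6)$.

$(6)\Rightarrow(5)$. Suppose that (5) fails. By the converse of H\"older's inequality, for all $j,k\geq1$ there is $f_{jk}\geq0$ with $\|f_{jk}\|_{L^p(v)}\leq2^{-j-k}$ and $\int f_{jk}\,\psi_{1/j}\dd\mu\geq1$. Then $f=\sum_{j,k}f_{jk}$ belongs to $L^p(v)$, and $\int f\,\psi_{1/j}\dd\mu=\infty$ for every $j$. By (A2), $T_tf(x)=\infty$ for all $x$ and $t$.

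From now on assume (5). Write $\psi=\psi_{t_0}$, and let $R$ and $w$ be given by (A3). By H\"older's inequality, $L^p(v)$ embeds continuously in $L^1(\psi)$.

$(5)\Rightarrow(3)$. Let $f\in L^1(\psi)$. Then $T_{R/2}|f|\leq\T_Rf<\infty$ a.e. Choose $g_k\in C_c^\infty$ converging to $f$ in $L^1(\psi)$. By (A1), a.e.,
\[
\limsup_{t\to0^+}|T_tf-f|\leq\T_R(f-g_k)+|f-g_k|.
\]
By (A3), the right-hand side tends to $0$ a.e.\ along a subsequence.

$(5)\Rightarrow(1)$. If $p=1$, take $u=w$. If $p>1$, put $\omega=(\psi/v)^{p'-1}$, so that
\[
\omega\psi=\omega^pv=(\psi v^{-1/p})^{p'}\in L^1.
\]
In particular $\omega\in L^1(\psi)$, whence $\T_R\omega<\infty$ a.e. The sublinear operator
\[
g\longmapsto\frac{\T_R(g\omega)}{1+\T_R\omega}
\]
is a contraction on $L^\infty$, and by (A3) it is bounded from $L^1(\omega\psi)$ to $L^{1,\infty}(w)$. By Marcinkiewicz's theorem \cite[Theorem 1.3.2]{Gra}, it is bounded from $L^p(\omega\psi)=L^p(\omega^pv)$ to $L^p(w)$. With $f=g\omega$, this says that $\T_R$ is bounded from $L^p(v)$ to $L^p(u)$, where
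\begin{equation}\label{W}
u=\frac{w}{(1+\T_R\omega)^p}.
\end{equation}
Since $0<u\leq w$ a.e., $u$ is a weight.
\end{proof}

Theorem~\ref{thm:intro} follows, since a.e.\ convergence for all $f\in L^p(v)$ is implied by (3) and implies (6).

\begin{remark}\label{rem:manifolds}
The facts in Section~\ref{sec:setting} hold on any complete connected Riemannian manifold with Ricci curvature bounded below, if $o$ is any point and $\|\rho\|^2$ stands for the bottom of the spectrum of $\Delta$. Nothing else about $\X$ entered Proposition~\ref{prop:three} or Theorem~\ref{thm:main}. Hence Theorems~\ref{thm:intro} and~\ref{thm:main} hold on all such manifolds for the three kernels of Section~\ref{sec:Cauchy}, with $T_tf$ in place of $f*\psi_t$.
\end{remark}

\section{The case of the distinguished Laplacian}\label{sec:dist}

Identify $\X$ with the solvable group $S=N\exp\mathfrak a$ of an Iwasawa decomposition of $G$. Then $\mu$ is a left Haar measure and $\mathrm d\varrho=\tilde\delta^{-1}\dd\mu$ is a right Haar measure, where $\tilde\delta$ is the modular function. The distinguished Laplacian is $\tilde\delta^{1/2}\Ls\,\tilde\delta^{-1/2}$ with $\zeta=0$. The solution operators of its three Cauchy problems are therefore $\tilde T_tf=\tilde\delta^{1/2}\,T_t(\tilde\delta^{-1/2}f)$. Their kernels with respect to $\varrho$ are
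\[
\tilde\Psi_t(x,y)=\tilde\delta(x)^{1/2}\,\Psi_t(x,y)\,\tilde\delta(y)^{1/2},\qquad\tilde\psi_t=\tilde\Psi_t(o,\cdot\,)=\tilde\delta^{1/2}\psi_t.
\]
The following recovers the convergence theorem of \cite[Section 7]{BP}.

\begin{theorem}
If $(\Psi_t)$ is admissible, then Theorem~\ref{thm:main} holds with $\tilde T_t$, $\tilde\psi_t$ and $\varrho$ in place of $T_t$, $\psi_t$ and $\mu$.
\end{theorem}

\begin{proof}
Definition~\ref{def:adm}, Remark~\ref{rem:glue} and the proof of Theorem~\ref{thm:main} use only that $\mu$ is a Radon measure. It is thus enough to check that $(\tilde\Psi_t)$ is admissible with respect to $\varrho$. Properties (A1) and (A2) are inherited from $(\Psi_t)$, because $\tilde\delta$ is smooth and positive. Given $t_0$, let $R$ and $w$ be as in (A3) for $(\Psi_t)$. We have
\[
\sup_{0<t<R}\tilde T_t|f|=\tilde\delta^{1/2}\,\T_R(\tilde\delta^{-1/2}f),\qquad\int_S|f|\,\tilde\psi_{t_0}\dd\varrho=\int_\X|\tilde\delta^{-1/2}f|\,\psi_{t_0}\dd\mu.
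\]
On $E_j=\{x:|x|\leq j,\ w(x)\geq1/j\}$ we have $\tilde\delta\asymp_j1$ and $\mathrm d\varrho\lesssim_jw\dd\mu$. This gives~\eqref{local} for $(\tilde\Psi_t)$ and $\varrho$, and hence (A3).
\end{proof}

\end{document}
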